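\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\gld}{gldim}
\DeclareMathOperator{\pd}{pd}
\newcommand{\kk}{\Bbbk}
\newcommand{\To}{\longrightarrow}
\newcommand{\FP}{\mathbf{FP}_{\infty}}
\newcommand{\T}{\mathcal{T}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[AS Gorenstein property of PI Hopf Galois extensions]{A short proof of the Artin--Schelter Gorenstein property of PI Hopf Galois extensions}
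\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zhu proved that a noetherian affine PI algebra is AS Gorenstein if it is a faithfully flat $H$-Galois extension of an AS Gorenstein algebra. We give an elementary proof which needs neither Stefan's spectral sequence nor the Gorenstein criterion of Wu and Zhang. It also shows that $H$ must be noetherian and AS Gorenstein, so that the injective dimensions always add. The same method yields the monoidal invariance of the AS Gorenstein property for Hopf algebras of type $\FP$.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the homological theory of infinite dimensional Hopf algebras has grown out of a question of Brown and Goodearl \cite{BG1997}, which is surveyed in \cite{Bro2026}.

\begin{ques}
Must a noetherian Hopf algebra be AS Gorenstein?
\end{ques}

Wu and Zhang \cite{WZ2003} showed that the answer is yes for affine PI Hopf algebras, and Zhu \cite{Zhu2025} extended this to Hopf Galois extensions. The purpose of this paper is to give a short proof of Zhu's theorem, in the following slightly stronger form; see Theorem \ref{main}.

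\begin{thm}\label{intro-main}
Let $H$ be a Hopf algebra with bijective antipode and $A \subseteq B$ a faithfully flat $H$-Galois extension. Suppose that $B$ is a noetherian affine PI algebra and that $A$ is AS Gorenstein. Then $B$ is AS Gorenstein. Moreover, $H$ is noetherian and AS Gorenstein, and
\[ \injdim(B) = \injdim(A) + \injdim(H). \]
\end{thm}

In \cite[Theorem 0.2]{Zhu2025} the dimension formula is obtained under the extra assumption that $H$ is AS Gorenstein. The proof there combines Stefan's spectral sequence \cite{Ste1995} with Hopf module structures on Hom spaces, in order to check the hypotheses of a criterion of Wu and Zhang \cite[Corollary 2.10, Proposition 3.2]{WZ2003}. Lu and Wang \cite{LW2026} have since treated weak Hopf Galois extensions along similar lines. The Wu--Zhang criterion is the deep step, since it is what produces finite injective dimension.

We obtain that finiteness from the Hopf algebra instead. Put $E^i(H) = \Ext^i_H(\kk, H)$. The argument has three steps.
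\begin{enumerate}
\item For finite dimensional $B$-modules $V$, the spaces $\Ext^i_B(V,B)$ are finite dimensional, are not all zero, and detect $\injdim(B_B)$ (Proposition \ref{PI}).
\item There is a K\"unneth formula $\Ext^*_B(V,B) \cong \Ext^*_A(V,A) \otimes E^*(H)$ (Proposition \ref{Kunneth}).
\item If the first nonzero $E^e(H)$ is finite dimensional, then $\injdim(H_H) = e$ (Proposition \ref{criterion}).
\end{enumerate}
Step (3), whose proof takes a few lines, is what replaces the Wu--Zhang criterion. All three steps are proved in full, and from PI theory we quote only Posner's theorem and the finite dimensionality of simple modules. In particular, the case $A = \kk$, $B = H$ reproves that noetherian affine PI Hopf algebras are AS Gorenstein. We do not reprove the Auslander and Cohen--Macaulay properties established in \cite{WZ2003}.

Each step has antecedents. The facts in (1), and the method of passing to a prime factor and using its central elements, go back to Stafford and Zhang \cite{SZ1994}; see also \cite[Lemma 2.4]{RWZ2021}. Step (2) rests on a cochain version of Zhu's observation that $\Ext^i_A(V,B)$ is a free $H$-module. Step (3) is a Hopf analogue of Farrell's theorem on Poincar\'e duality groups \cite{Far1975}. Its splitting argument is the one used by Emmanouil and Talelli \cite{ET2018} and by Ren and Zhu \cite[Section 2]{RZ2026}, who start from an embedding of $\kk$ in a module of finite projective dimension. The point here is that the dual of a resolution of $\kk$ supplies a suitable module.

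Steps (2) and (3) also give the other principal results of \cite{Zhu2025}.

\begin{thm}\label{intro-monoidal}
Let $H$ and $L$ be monoidally Morita--Takeuchi equivalent Hopf algebras of type $\FP$ with bijective antipodes.

(1) If $H$ is AS Gorenstein of dimension $d$, then so is $L$.

(2) If $\gld(H) = d < \infty$, then $\injdim(L) = d$.
\end{thm}

This contains \cite[Theorems 0.5 and 0.7]{Zhu2025}. For noetherian $H$ and $L$, part (1) is due to Ren and Zhu \cite[Proposition 0.3]{RZ2026}.

Section 1 fixes notation and carries out step (1). Section 2 contains steps (2) and (3) and the proof of Theorem \ref{intro-main}. Section 3, which is not needed for that theorem, proves Theorem \ref{intro-monoidal}.

\section{Preliminaries}

We work over a field $\kk$, and $\otimes$ stands for $\otimes_{\kk}$. Algebras are nonzero. Modules are \emph{right} modules unless we say otherwise, so $\Hom_R$ and $\Ext_R$ refer to right modules, and $\Hom_{R^{op}}$ and $\Ext_{R^{op}}$ to left ones. A module is of type $\FP$ if it has a resolution by finitely generated free modules.

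\begin{defn}\label{AS}
A noetherian algebra $R$ is \emph{right AS Gorenstein} of dimension $d$ if $\injdim(R_R) = d < \infty$ and, for every finite dimensional module $V$, the space $\Ext^i_R(V,R)$ is zero for $i \neq d$ and finite dimensional for $i = d$. It is \emph{AS Gorenstein} if both $R$ and $R^{op}$ are right AS Gorenstein.
\end{defn}

In the last case the two dimensions agree \cite{Zak1969} and are written $\injdim(R)$.

\subsection{Hopf algebras and Galois extensions}

As in \cite{Zhu2025}, a Hopf algebra $H$ is assumed to have a bijective antipode $S$. Thus $H \cong H^{op}$ as augmented algebras. We say that $H$ is of type $\FP$ if its trivial module $\kk$ is, and we write $E^i(H) = \Ext^i_H(\kk,H)$, a left $H$-module. Summation signs are omitted in Sweedler's notation.

For every $H$-module $\Omega$, the map
\begin{equation}\label{tau}
\tau_\Omega \colon \Omega \otimes H \To \Omega \otimes H, \qquad \omega \otimes h \mapsto \omega h_1 \otimes h_2,
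\end{equation}
is bijective, with inverse $\omega \otimes h \mapsto \omega S(h_1) \otimes h_2$. It carries the action on the second factor to the diagonal action. Hence $\Omega \otimes H$ with the diagonal action is free.

Let $B$ be a right $H$-comodule algebra and $A = B^{co H}$. The extension $A \subseteq B$ is \emph{$H$-Galois} if
\[ \beta \colon B \otimes_A B \To B \otimes H, \qquad b \otimes c \mapsto bc_0 \otimes c_1, \]
is bijective. In that case $B$ is faithfully flat over $A$ on the left if and only if it is so on the right \cite[Theorem I]{Sch1990}, and the extension is then called \emph{faithfully flat}. The map $\beta' \colon b \otimes c \mapsto b_0c \otimes b_1$ is $\beta$ followed by the bijection $b \otimes h \mapsto b_0 \otimes b_1S(h)$. So $\beta$ is bijective if and only if $\beta'$ is, and $A^{op} \subseteq B^{op}$ is $H^{op}$-Galois whenever $A \subseteq B$ is $H$-Galois.

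For a $B$-module $M$ and an $H$-module $N$, we make $M \otimes N$ a $B$-module by $(m \otimes n)b = mb_0 \otimes nb_1$. Then $M \otimes \kk = M$, and $A$ acts on the first factor only. If the extension is Galois, applying $M \otimes_B -$ to $\beta$ gives an isomorphism of $B$-modules
\begin{equation}\label{induced}
M \otimes_A B \cong M \otimes H, \qquad m \otimes b \mapsto mb_0 \otimes b_1.
\end{equation}

\subsection{Ext groups over noetherian affine PI algebras}

We use two classical theorems. First, simple modules over an affine PI algebra are finite dimensional \cite[13.10.3]{MR2001}. Second, if $C$ is a prime PI algebra with centre $Z$ and $K$ is the fraction field of $Z$, then $Q = C \otimes_Z K$ is a simple algebra of finite dimension over $K$ (Posner's theorem \cite[13.6.5]{MR2001}).

\begin{lem}\label{devissage}
Let $R$ be a noetherian PI algebra. Let $\T$ be a class of finitely generated modules which contains $0$ and is closed under extensions and direct summands. If some finitely generated module is not in $\T$, then $R$ has a prime factor ring $C \notin \T$ such that $C/zC \in \T$ for all nonzero central $z \in C$.
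\end{lem}

\begin{proof}
Choose a finitely generated $M \notin \T$ whose annihilator is maximal, and let $C$ be the corresponding factor ring. All unfaithful finitely generated $C$-modules lie in $\T$. If $I, J$ were nonzero ideals of $C$ with $IJ = 0$, then $MI$ and $M/MI$ would lie in $\T$, and so would $M$. Thus $C$ is prime.

Since $Q$ is simple artinian, $(M \otimes_Z K)^m \cong Q^r$ for some $m \geq 1$ and $r \geq 0$. Clearing denominators gives an injection $C^r \to M^m$ whose cokernel is $Z$-torsion, hence unfaithful. So $C \in \T$ would imply $M \in \T$.
\end{proof}

\begin{prop}\label{PI}
Let $R$ be a noetherian affine PI algebra.

(1) If $V$ is a finite dimensional module, then every $\Ext^i_R(V,R)$ is finite dimensional.

(2) The set of $i$ such that $\Ext^i_R(V,R) \neq 0$ for some finite dimensional $V$ is nonempty, and its supremum is $\injdim(R_R)$.
\end{prop}

\begin{proof}
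For (1), fix $V$ and $i$, and let $\T$ consist of the finitely generated $M$ with $\dim \Ext^i_R(V,M) < \infty$. For (2), suppose that $n \geq 0$ and that $\Ext^i_R(V,R) = 0$ for all $i \geq n$ and all finite dimensional $V$. Let $\T$ consist of the finitely generated $M$ with $\Ext^i_R(M,R) = 0$ for all $i \geq n$. In each case it suffices to show that $\T$ contains all finitely generated modules. For (2), this rules out $n = 0$ because $\Hom_R(R,R) \neq 0$, and it gives $\injdim(R_R) < n$ by Baer's criterion.

Suppose not, and take $C$ from Lemma \ref{devissage}. In both cases $\T$ contains the finite dimensional modules, so $\dim_{\kk} C = \infty$. Hence $\dim_{\kk} Z = \infty$ by Posner's theorem, and therefore
\begin{equation}\label{killed}
\text{every finite dimensional $Z$-module is killed by some nonzero $z \in Z$.}
\end{equation}
We use the exact sequences $0 \to C \xrightarrow{z} C \to C/zC \to 0$ for $0 \neq z \in Z$.

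(1) Put $W = \Ext^i_R(V,C)$, a finitely generated left $C$-module. Let $P_\bullet$ be a resolution of $V$ by finitely generated free modules. Since $\Hom_K(Q,K) \cong Q$ as left $Q$-modules, the $K$-dual of the complex $\Hom_R(P_\bullet,Q)$ is $P_\bullet \otimes_R Q$. So the $K$-dual of $W \otimes_Z K$ is $\Tor_i^R(V,C) \otimes_Z K$. This is zero by \eqref{killed}, because resolving ${}_RC$ by finitely generated free modules shows that $\Tor_i^R(V,C)$ is finite dimensional. Hence $zW = 0$ for some nonzero $z \in Z$. Then $W$ embeds in the finite dimensional space $\Ext^i_R(V,C/zC)$, contrary to $C \notin \T$.

(2) Choose $i \geq n$ with $W = \Ext^i_R(C,R) \neq 0$. This is a finitely generated left $R$-module on which $Z$ acts by endomorphisms. Each nonzero $z$ acts surjectively, since $\Ext^{i+1}_R(C/zC,R) = 0$. Let $\mathfrak m$ be the annihilator of a simple quotient of $W$. Then $\mathfrak m$ has finite codimension, so $W/\mathfrak mW$ is a nonzero finite dimensional $Z$-module on which each nonzero $z$ acts surjectively. This contradicts \eqref{killed}.
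\end{proof}

\section{The AS Gorenstein property ascends to PI Hopf Galois extensions}

\subsection{A K\"unneth formula}

Let $A \subseteq B$ be a faithfully flat $H$-Galois extension. Every $A$-module $Y$ embeds in $Y \otimes_A B$, and hence in an injective $B$-module. Injective $B$-modules are injective over $A$, because ${}_AB$ is flat. So $Y$ has an injective resolution over $A$ whose terms are injective $B$-modules; its differentials are only $A$-linear.

\begin{lem}\label{theta}
Let $V$ be a $B$-module which is finitely generated over $A$. There is an isomorphism
\[ \theta \colon \Hom_A(V,Y) \otimes \Hom_H(F,H) \To \Hom_B(V \otimes F,\, Y \otimes_A B), \]
natural in the $A$-module $Y$ and in the finitely generated free $H$-module $F$.
\end{lem}

\begin{proof}
By \eqref{induced}, each $f \in \Hom_A(V,Y)$ gives a unique $B$-linear map $f^\sharp \colon V \otimes H \to Y \otimes_A B$ with $f^\sharp(v \otimes 1) = f(v) \otimes 1$. Define $\theta(f \otimes \varphi) = f^\sharp \circ (\id_V \otimes \varphi)$, which is natural in $Y$ and $F$. Both sides are additive in $F$ and left exact in $Y$. To prove bijectivity we may therefore assume that $F = H$ and that $Y$ is a $B$-module, so that $Y \otimes_A B = Y \otimes H$.

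Let $\Omega = \Hom_B(V \otimes H, Y)$, an $H$-module by $(gh)(v \otimes x) = g(v \otimes hx)$. Restriction to $V \otimes 1$ identifies $\Omega$ with $\Hom_A(V,Y)$, and it identifies the target of $\theta$ with $\Hom_A(V, Y \otimes H) = \Omega \otimes H$. If $g \in \Omega$ restricts to $f$, then
\[ f^\sharp(v \otimes h) = g(v \otimes h_1) \otimes h_2, \]
since both sides are $B$-linear in $v \otimes h$ and they agree for $h = 1$. With $\Hom_H(H,H) = H$, this says that $\theta(g \otimes h) = gh_1 \otimes h_2$. So $\theta$ is the bijection $\tau_\Omega$ of \eqref{tau}.
\end{proof}

\begin{prop}\label{Kunneth}
Suppose that $H$ is of type $\FP$, and let $V$ be a $B$-module which is of type $\FP$ over $A$. Then, as left $A$-modules,
\[ \Ext^n_B(V,B) \cong \bigoplus_{p+q=n} \Ext^p_A(V,A) \otimes E^q(H). \]
\end{prop}

\begin{proof}
Let $F_\bullet$ be a resolution of $\kk$ by finitely generated free $H$-modules, and let $I^\bullet$ be an injective resolution of $A_A$ whose terms are injective $B$-modules. Then $V \otimes F_\bullet$ and $I^\bullet \otimes_A B$ are resolutions of the $B$-modules $V$ and $B$. By \eqref{induced} and flatness,
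\[ \Ext^i_B(V \otimes H,\, I^p \otimes_A B) \cong \Ext^i_A(V,\, I^p \otimes H) = 0 \qquad (i > 0), \]
because $I^p \otimes H$ is a direct sum of injective $A$-modules and $\Ext^i_A(V,-)$ commutes with direct sums. Hence $\Ext^*_B(V,B)$ is the cohomology of the total complex of
\[ \Hom_B(V \otimes F_\bullet,\, I^\bullet \otimes_A B) \cong \Hom_A(V,I^\bullet) \otimes \Hom_H(F_\bullet,H), \]
where we used Lemma \ref{theta}. Now apply the K\"unneth theorem over $\kk$. The isomorphism is $A$-linear because left multiplication by any $a \in A$ lifts to $I^\bullet$ and $\theta$ is natural.
\end{proof}

\subsection{A criterion for finite injective dimension}

\begin{prop}\label{criterion}
Let $H$ be a Hopf algebra of type $\FP$. Suppose that $E^i(H) = 0$ for $i < e$, and that $E = E^e(H)$ is nonzero and finite dimensional. Then $\injdim(H_H) = e$. In particular, $E^i(H) = 0$ for all $i \neq e$.
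\end{prop}

\begin{proof}
Let $F_\bullet$ be a resolution of $\kk$ by finitely generated free modules, and put $G^i = \Hom_H(F_i,H)$. By hypothesis there is an exact sequence of left $H$-modules
\begin{equation}\label{X}
0 \To G^0 \To \cdots \To G^e \To X \To 0 \qquad \text{with } E \subseteq X.
\end{equation}
For a left module $U$, let $U^\dagger$ be $\Hom_{\kk}(U,H)$ with the right action $(fh)(u) = f(h_1u)h_2$. This is an exact contravariant functor.

The map $f \mapsto (x \mapsto f(x_1)x_2)$ is an isomorphism from $H^\dagger$ to the coinduced module $\Hom_{\kk}(H,H)$, with action $(gh)(x) = g(hx)$. Its inverse is $g \mapsto (x \mapsto g(x_1)S(x_2))$. So $H^\dagger$ is injective, and \eqref{X} gives $\injdim(X^\dagger) \leq e$.

Since $E$ is finite dimensional, $E^\dagger$ is $E^* \otimes H$ with the diagonal action, a nonzero free module by \eqref{tau}. The surjection $X^\dagger \to E^\dagger$ therefore splits, and $H$ is a direct summand of $X^\dagger$. Thus $\injdim(H_H) \leq e$, with equality because $E \neq 0$.
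\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $A \subseteq B$ be a faithfully flat $H$-Galois extension, with $B$ noetherian affine PI and $A$ AS Gorenstein of dimension $d$. Then $H$ is noetherian and AS Gorenstein, say of dimension $e$, and $B$ is AS Gorenstein of dimension $d + e$.
\end{thm}

\begin{proof}
By Proposition \ref{PI}(2), there is a finite dimensional $B$-module $V_0$ with $\Ext^*_B(V_0,B) \neq 0$. The $B$-module $V_0 \otimes H \cong V_0 \otimes_A B$ is noetherian, and $\mathfrak a \mapsto V_0 \otimes \mathfrak a$ embeds the lattice of right ideals of $H$ in its lattice of submodules. So $H$ is right noetherian, and in particular of type $\FP$.

As $A$ is AS Gorenstein, Proposition \ref{Kunneth} gives
\begin{equation}\label{formula}
\Ext^i_B(V,B) \cong \Ext^d_A(V,A) \otimes E^{i-d}(H)
\end{equation}
for all $i$ and all finite dimensional $B$-modules $V$, where $E^j(H) = 0$ for $j < 0$. Taking $V = V_0$ and using Proposition \ref{PI}(1), we see that the spaces $E^j(H)$ are finite dimensional and not all zero. By Proposition \ref{criterion}, $e = \injdim(H_H)$ is finite and $E^j(H) = 0$ for $j \neq e$.

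Now \eqref{formula} shows that $\Ext^i_B(V,B)$ vanishes for $i \neq d+e$ and is finite dimensional for $i = d+e$. By Proposition \ref{PI}(2), $\injdim(B_B) = d+e$. So $B$ is right AS Gorenstein of dimension $d+e$.

The left-hand conditions follow by applying the same argument to the $H^{op}$-Galois extension $A^{op} \subseteq B^{op}$. Finally, Proposition \ref{Kunneth} for the $H$-Galois extension $\kk \subseteq H$ reads
\begin{equation}\label{Hopf-case}
\Ext^i_H(V,H) \cong V^* \otimes E^i(H)
\end{equation}
for finite dimensional $H$-modules $V$. Since $H \cong H^{op}$, it follows that $H$ is noetherian and AS Gorenstein of dimension $e$.
\end{proof}

\begin{rem}
The proof that $H$ is right noetherian uses neither flatness nor the antipode. Sciandra \cite[Theorem 6.1]{Sci2026} has shown that a Hopf algebra of finite uniform dimension on one side has a bijective antipode. So the standing assumption on $S$ is automatic in Theorem \ref{main}.
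\end{rem}

\section{Consequences for monoidal Morita--Takeuchi equivalences}

Following \cite{Zhu2025}, a Hopf algebra $H$ of type $\FP$, noetherian or not, is called AS Gorenstein of dimension $d$ if $\injdim(H) = d$, $E^i(H) = 0$ for $i \neq d$, and $\dim E^d(H) = 1$. The next lemma, a variant of \cite[Lemma 3.2]{BZ2008}, shows that this agrees with Definition \ref{AS} for noetherian $H$.

\begin{lem}\label{dim-one}
In Proposition \ref{criterion}, $\dim E = 1$.
\end{lem}

\begin{proof}
Since $\injdim({}_HH) = e$, the restriction map $\Ext^e_{H^{op}}(X,H) \to \Ext^e_{H^{op}}(E,H)$ is onto. If $e \geq 1$, its source is $\operatorname{coker}(F_1 \to F_0) = \kk$ by \eqref{X}. If $e = 0$, its source is $F_0$, and it kills the image of $F_1$ because $E = \ker(G^0 \to G^1)$. Either way the target has dimension at most one. By \eqref{Hopf-case} for $H^{op}$, that dimension is $(\dim E)^2$.
\end{proof}

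Two Hopf algebras $H$ and $L$ are \emph{monoidally Morita--Takeuchi equivalent} if their comodule categories are monoidally equivalent. By \cite[Corollary 5.7]{Sch1996}, there is then an algebra $B$ which is both a right $H$-Galois and a left $L$-Galois extension of $\kk$. Using $\beta'$, we may regard $B$ as a right $L^{cop}$-Galois extension of $\kk$. Note that $L^{cop} = L$ as augmented algebras.

\begin{proof}[Proof of Theorem \ref{intro-monoidal}]
Put $R = B^{op} \otimes B$ and $A = B^{op} \otimes 1$, so that $R$-modules are $B$-bimodules. With the coaction on the second factor, $A \subseteq R$ is a faithfully flat Galois extension for $H$ and also for $L^{cop}$. The $R$-module $B$ is free of rank one over $A$. So Proposition \ref{Kunneth} gives isomorphisms of left $A$-modules (compare \cite[Lemma 2.2]{Yu2016})
\[ A \otimes E^i(H) \cong \Ext^i_R(B,R) \cong A \otimes E^i(L). \]
Hence $E^i(L)$ is zero, respectively finite dimensional, exactly when $E^i(H)$ is. Part (1) now follows from Proposition \ref{criterion} and Lemma \ref{dim-one}.

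For (2), recall that $\pd_H(\kk) = \gld(H) = d$ \cite[2.4]{LL1995}. The functor $\Ext^d_H(\kk,-)$ is nonzero, is right exact, and commutes with direct sums. Thus $E^d(H) \neq 0$, so $E^d(L) \neq 0$ and $\injdim(L) \geq d$.

By \eqref{induced}, the exact functor $B \otimes -$ takes free $H$-modules, and likewise free $L$-modules, to free $R$-modules. So $B = B \otimes \kk$ has a projective bimodule resolution $P_\bullet$ of length $d$. Let $N$ be any $L$-module. Since $B \otimes N$ is free as a left $B$-module, $(B \otimes N) \otimes_B P_\bullet$ is a projective bimodule resolution of it, and $\pd_R(B \otimes N) \leq d$. By Lemma \ref{theta}, the $L$-module $\Omega = \Hom_R(B \otimes L, R) \cong A \otimes L$ is free and nonzero. For a free resolution $F_\bullet$ of $N$, adjunction gives $\Hom_L(F_\bullet,\Omega) \cong \Hom_R(B \otimes F_\bullet, R)$. Therefore
\[ \Ext^i_L(N,\Omega) \cong \Ext^i_R(B \otimes N, R) = 0 \qquad (i > d), \]
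and $\injdim(L) \leq d$.
\end{proof}

\end{document}
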